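# Ampleness of vector bundles on surfaces from the number of sections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beauville proved that a globally generated rank 2 bundle $E$ on a complex surface $S$, with $h^0(E)\ge4$ and $N^1(S)=\mathbb Z\,c_1(E)$, is either ample or $\mathcal O_S\oplus\det E$. We extend this to every rank $r$ and every characteristic, and we remove global generation: if $N^1(S)=\mathbb Z\,c_1(E)$ and $h^0(E)\ge r+2$, then $E$ is ample if and only if it is stable. This follows from a sharp criterion valid on every smooth projective surface. We also settle the case $h^0(E)=r+1$ and give sharp Chern class criteria. Finally, we construct surfaces with globally generated ample cotangent bundle and $\operatorname{NS}(S)=\mathbb Z K_S$, answering a question of Beauville.

## 1. Introduction

We work over an algebraically closed field $k$, of any characteristic unless stated otherwise. Throughout, $S$ is a smooth connected projective surface and $N^1(S)$ is its group of divisors modulo numerical equivalence. Curves are integral, and stability means slope stability. The letter $E$ denotes a vector bundle of rank $r\ge1$, and $L=\det E$. We call $E$ *generically generated* if its global sections generate it at some point. A *trivial summand* is a direct summand isomorphic to the structure sheaf.

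### Known results

**Theorem (Beauville [Be, Prop. 1]).** *Let $k=\mathbb C$ and let $E$ be globally generated of rank 2, with $h^0(E)\ge4$ and $N^1(S)=\mathbb Z\,c_1(E)$. Then $E$ is ample or $E\cong\mathcal O_S\oplus\det E$.*

The proof uses Kodaira vanishing and Bogomolov's instability theorem. Beauville raises two problems. The first is how to weaken the condition on $N^1(S)$ [Be, §2]. The second is to find a surface whose cotangent bundle satisfies the hypotheses [Be, §5].

I know of no later strengthening of this theorem. Related later work treats other situations:

- Misra and Ray [MR] characterize ampleness for semistable bundles with vanishing discriminant.
- Huizenga and Kopper [HK] determine when the *general* stable bundle on a minimal rational surface is ample and globally generated.
- Bini, Boissière and Flamini [BBF, §3] prove *bigness* for Lazarsfeld–Mukai bundles of higher rank on very general K3 surfaces.

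### New results

**Theorem A.** *Assume that $N^1(S)=\mathbb Z\,c_1(E)$ and $h^0(E)\ge r+2$. The following are equivalent:*

*(a) $E$ is ample;*

*(b) $E$ is stable;*

*(c) $E$ is generically generated and has no trivial summand.*

*Moreover, if $E$ is generically generated, then $E\cong\mathcal O_S^{\oplus t}\oplus E'$ with $t\geq 0$ and $E'$ ample.*

Beauville's theorem is the last assertion in the case where $k=\mathbb C$, $r=2$ and $E$ is globally generated. Theorem A covers new bundles even in rank 2 over $\mathbb C$ (Example 3.4).

The next theorem addresses Beauville's first problem. It makes no assumption on $N^1(S)$. Put
$$b(L)=\max\{h^0(L(-C)) : C\subset S\text{ a curve}\}.$$
A *test quotient* of $E$ is a quotient line bundle $Q$ of $f^*E$, where $f:\Gamma\to S$ is a nonconstant morphism from a smooth projective curve.

**Theorem B.** *Let $E$ be generically generated, with no trivial summand, and put $e=h^0(E)-r-b(L)$.*

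1. *If $e\ge0$, then $E$ is generated by its sections outside a finite set, and every test quotient has degree at least $e$. In particular, $E$ is nef.*
2. *If $e\ge1$, then $E$ is ample.*

For example, if all members of $|L|$ are integral, then $b(L)=1$. In that case $h^0(E)\ge r+2$ suffices, whatever the Picard number.

For globally generated bundles there are also purely numerical criteria. Put $\Delta(E)=2rc_2(E)-(r-1)c_1(E)^2$.

**Theorem C.** *Let $E$ be globally generated, with no trivial summand. Suppose that $N^1(S)=\mathbb ZH$ with $H$ ample, and that $c_1(E)=dH$. Then $E$ is ample in each of the following cases:*

1. *$c_2(E)<dH^2$;*
2. *$\operatorname{char}k=0$, $E$ is semistable, and $\Delta(E)<(d+\max\{r,d\})H^2$.*

Proposition 4.1 gives a version for arbitrary Picard number. The bounds in Theorems A, B and C are sharp (§5).

Below the threshold of Theorem A, a globally generated bundle cannot be ample, but other bundles can. When $h^0(E)=r+1$ we determine exactly which. Stability remains necessary, by Lemma 3.1.

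**Theorem D.** *Assume that $N^1(S)=\mathbb Z\,c_1(E)$, that $E$ is stable, and that $h^0(E)=r+1$. Let $T$ be the cokernel of $H^0(E)\otimes\mathcal O_S\to E$, and let $U$ be the image of $\bigwedge^rH^0(E)\to H^0(L)$. Then $T$ has finite length and is an $\mathcal O_C$-module for each $C\in|U|$. The bundle $E$ is ample if and only if there is no $C\in|U|$ whose conductor ideal annihilates $T$.*

*In particular, if $T=\bigoplus_i k(x_i)$ for distinct points $x_i$, then $E$ is ample if and only if no member of $|U|$ is singular at all the $x_i$.*

The last theorem removes global generation from [Be, Prop. 4] and solves Beauville's second problem.

**Theorem E.** *Let $k=\mathbb C$.*

1. *If $N^1(S)=\mathbb ZK_S$ and $q(S)\ge4$, then $\Omega^1_S$ is ample.*
2. *For every $q\ge3$ there are smooth surfaces $S$ in abelian varieties of dimension $q$, with $q(S)=q$, with $\operatorname{NS}(S)=\mathbb ZK_S$, and with $K_S^2$ arbitrarily large. Their cotangent bundles are globally generated, and are ample exactly when $q\ge4$.*

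Theorems A and B use neither vanishing theorems nor Bogomolov's inequality. The idea is that a large space of sections which fails to generate $E$ along a curve $C$ produces, by taking determinants, many sections of $L(-C)$.

## 2. Proof of Theorem B

In 2.1–2.3, $X$ is a smooth connected projective variety of any positive dimension, and $b(L)$ is defined using prime divisors $C\subset X$. For a torsion-free sheaf $F$ of rank $\rho$ we put $\det F=(\bigwedge^\rho F)^{**}$.

The first lemma is a determinantal form of Hopf's lemma on bilinear maps. It is presumably classical.

**Lemma 2.1.** *Let $F$ be a torsion-free sheaf of rank $\rho\ge1$ on $X$, generically generated by $W\subset H^0(F)$. Then the image $\delta(W)$ of $\bigwedge^\rho W\to H^0(\det F)$ has dimension at least $\dim W-\rho+1$.*

*Proof.* We use induction on $\dim W$. The case $\dim W=\rho$ is clear, so assume $\dim W>\rho$. Let $X^\circ$ be the dense open set where $F$ is locally free and generated by $W$. For $x\in X^\circ$, let $N_x\subset W$ be the space of sections vanishing at $x$. It has codimension $\rho$.

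Choose $x\in X^\circ$, then $0\ne w\in N_x$, then $y\in X^\circ$ with $w(y)\ne0$. The spaces $N_x$ and $N_y$ are distinct and have the same dimension. Hence some hyperplane $W'\subset W$ contains $N_x$ but not $N_y$.

The space $W'$ generates $F$ at $y$, so $\dim\delta(W')\ge\dim W-\rho$ by induction. It does not generate $F$ at $x$, so every element of $\delta(W')$ vanishes at $x$. Some element of $\delta(W)$ does not vanish at $x$. Thus $\delta(W')\subsetneq\delta(W)$. ∎

**Lemma 2.2.** *Let $E$ be a generically generated bundle on $X$. It has no trivial summand if and only if $H^0(E^*)=0$. In that case, every nonzero torsion-free quotient $G$ of $E$ has $\det G\cong\mathcal O_X(D)$ for a nonzero effective divisor $D$. In particular, $b(L)\ge1$.*

*Proof.* A trivial summand gives a nonzero section of $E^*$. Conversely, let $\varphi:E\to\mathcal O_X$ be nonzero. By generic generation, $\varphi(s)\ne0$ for some global section $s$. Then $\varphi(s)$ is a nonzero constant, so $\varphi$ splits.

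Now let $G$ have rank $m$, and choose a map $u:\mathcal O_X^{\oplus m}\to G$ which is generically an isomorphism. Let $D$ be the divisor of $\det u$. If $D=0$, then $u$ is an isomorphism outside a closed set of codimension at least 2. Outside this set we obtain a surjection from $E$ to $\mathcal O_X$. It extends to a nonzero section of $E^*$, a contradiction. For the last assertion, take $G=E$. ∎

**Proposition 2.3.** *Let $E$ be a generically generated bundle on $X$ with no trivial summand, and let $W\subset H^0(E)$.*

*(i) If $W$ does not generically generate $E$, then $\dim W\le r+b(L)-2$.*

*(ii) If $W$ fails to generate $E$ at every point of a prime divisor $C$, then $\dim W\le r+b(L)-1$.*

*Proof.* (i) Since $b(L)\ge1$, we may assume $W\neq0$. Let $F\subset E$ be the saturation of the subsheaf generated by $W$. Its rank $\rho$ satisfies $1\le\rho\le r-1$. Lemma 2.2, applied to $E/F$, gives $\det F\cong L(-D)$ with $D$ effective and nonzero. By Lemma 2.1,
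$$\dim W\le\rho-1+h^0(L(-D))\le r-2+b(L).$$

(ii) By (i), we may assume that $W$ generically generates $E$. Then $\delta(W)\subset H^0(L(-C))$, and Lemma 2.1 gives the bound. ∎

We return to surfaces. The next lemma is a variant of Gieseker's lemma [La, Prop. 6.1.7] which allows finitely many base points.

**Lemma 2.4.** *Suppose that $E$ is generated by its sections outside a finite set, and that all its test quotients have positive degree. Then $E$ is ample.*

*Proof.* Let $p:\mathbb P(E)\to S$ be the bundle of one-dimensional quotients, and put $\xi=\mathcal O_{\mathbb P(E)}(1)$. By the Nakai–Moishezon criterion, it suffices to show that $\xi^m\cdot Y>0$ for every subvariety $Y\subset\mathbb P(E)$ of dimension $m\ge1$. This is clear if $Y$ lies in a fibre of $p$, so assume that it does not. We use induction on $m$.

If $m=1$, the pullback of $\xi$ to the normalization of $Y$ is a test quotient, so it has positive degree.

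Let $m\ge2$. The infinite set $p(Y)$ contains a point where $E$ is generated. Hence some section $s$ of $\xi$ is not identically zero on $Y$. The bundle $\xi|_Y$ is nontrivial, since it has positive degree on curves. So $s$ cuts out a nonempty effective Cartier divisor $Y'\subset Y$, and $\xi^m\cdot Y=\xi^{m-1}\cdot Y'>0$. ∎

*Proof of Theorem B.* Assume $e\ge0$. By Proposition 2.3(ii) with $W=H^0(E)$, the closed set where $E$ is not generated contains no curve. It is therefore finite.

Let $f^*E\twoheadrightarrow Q$ be a test quotient, and let $W$ be the kernel of $H^0(E)\to H^0(\Gamma,Q)$. Then $W$ fails to generate $E$ at every point of the curve $f(\Gamma)$. Proposition 2.3(ii) gives
$$h^0(Q)\ge h^0(E)-\dim W\ge e+1\ge1.$$
Hence $\deg Q\ge h^0(Q)-1\ge e$. This proves (1), and (2) follows from Lemma 2.4. ∎

**Remark 2.5 (higher dimension).** Let $\dim X=n\ge2$, and let $E$ be globally generated, with no trivial summand and with $h^0(E)>r+b(L)$. The fibre of $\mathbb P(E)\to\mathbb P(H^0(E))$ over a hyperplane $W\subset H^0(E)$ projects bijectively onto the locus where $W$ does not generate $E$. By Proposition 2.3, all fibres have dimension at most $n-2$. Thus $E$ is $(n-2)$-ample in Sommese's sense.

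## 3. Proof of Theorem A, and applications

**Lemma 3.1.** *Assume that $N^1(S)=\mathbb Z\,c_1(E)$ and $h^0(E)\ge r$. Then the conditions of Theorem A satisfy (a) ⇒ (b) ⇔ (c). Each of them implies that $L$ is ample and $b(L)=1$.*

*Proof.* One of $L$ and $L^{-1}$ is ample. Under each of the three conditions it must be $L$. This is clear for (a). For (b) it follows from the existence of a nonzero section, and for (c) it follows from Lemma 2.2.

For a sheaf $F$, write $c_1(F)=a(F)\,c_1(E)$ in $N^1(S)$, with $a(F)\in\mathbb Z$. Since $a(E)=1$, the bundle $E$ is stable if and only if
$$a(G)\ge1\quad\text{for every nonzero torsion-free quotient $G$ of $E$.}\tag{1}$$
Condition (a) implies (1): restrict to a smooth ample curve along which $G$ is locally free, and use that quotients of ample bundles are ample. Condition (c) implies (1) by Lemma 2.2.

Now assume (1). Then $E$ has no trivial summand. Note also that
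$$h^0(M)\le1\quad\text{for every line bundle $M$ with }a(M)\le0,\tag{2}$$
because a nonzero section of such an $M$ vanishes nowhere. Suppose that $H^0(E)$ generates a subsheaf of rank $\rho<r$, and let $F$ be its saturation. Then $a(F)\le0$ by (1). Lemma 2.1 and (2) give $h^0(E)\le\rho<r$, a contradiction. This proves (c).

Finally, $a(L(-C))\le0$ for every curve $C$. So $b(L)\le1$ by (2), and equality holds by Lemma 2.2. ∎

*Proof of Theorem A.* By Lemma 3.1, only (c) ⇒ (a) remains. It follows from Theorem B, since $b(L)=1$.

If $E$ is generically generated, write $E=\mathcal O_S^{\oplus t}\oplus E'$, where $E'$ has no trivial summand. Then $E'$ is generically generated, $c_1(E')=c_1(E)\neq 0$, and $h^0(E')\ge\operatorname{rk}E'+2$. So $E'$ is ample. ∎

Because global generation is not assumed, Riemann–Roch turns Theorem A into a numerical statement about *every* stable bundle.

**Corollary 3.2.** *Let $N^1(S)=\mathbb ZH$ with $H$ ample, and let $E$ be a stable bundle with $c_1(E)=H$. Then $E$ is ample if either*

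- *$S$ is a K3 surface and $c_2(E)\le\frac12H^2+r-2$, or*
- *$S$ is an abelian surface and $c_2(E)\le\frac12H^2-r-2$.*

*Proof.* Stability gives $h^2(E)=h^0(E^*)=0$. Hence
$$h^0(E)\ge\chi(E)=r\chi(\mathcal O_S)+\tfrac12H^2-c_2(E)\ge r+2.\qquad∎$$

Let $A$ be a line bundle on a curve $C\subset S$, generated by an $r$-dimensional subspace $V\subset H^0(A)$. The *Lazarsfeld–Mukai bundle* $E_{C,V}$ is the dual of $\ker(V\otimes\mathcal O_S\to A)$. With $N_C=\mathcal O_S(C)|_C$, it fits in an exact sequence
$$0\to V^*\otimes\mathcal O_S\to E_{C,V}\to N_C\otimes A^{-1}\to0.\tag{3}$$

**Corollary 3.3.** *If $H^1(\mathcal O_S)=0$, $N^1(S)=\mathbb Z[C]$ and $h^0(N_C\otimes A^{-1})\ge2$, then $E_{C,V}$ is ample.*

*Proof.* By definition, $H^0(E_{C,V}^*)=0$. By (3), the bundle is generically generated, has first Chern class $[C]$, and has at least $r+2$ independent sections. Apply Theorem A. ∎

In [Be, Prop. 2], one needs $r=2$ and $N_C\otimes A^{-1}$ globally generated.

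**Example 3.4.** Let $S$ be a complex K3 surface with $\operatorname{Pic}S=\mathbb Z[C]$, where $C$ is smooth of genus 7. By Lazarsfeld's theorem [La2], $C$ is Brill–Noether general. So it has a $g^2_7$, say $|D|$, and no $g^2_6$. The system $|D|$ is therefore base point free, and it is birational because 7 is prime.

For a general point $x\in C$, the bundle $A=\mathcal O_C(D-x)$ defines a base point free pencil. Riemann–Roch gives $h^0(K_C-D+x)=h^0(K_C-D)=2$. Hence $x$ is a base point of $N_C\otimes A^{-1}$. The rank 2 bundle $E_{C,H^0(A)}$ is thus ample, has $h^0=4$, and is not globally generated.

## 4. Proof of Theorem C

As in [Be], we make an elementary transformation along a trivial quotient. The new point is to use the whole divisor along which a hyperplane of sections degenerates. The transformed bundle is then still generated outside a finite set. The estimate with the Harder–Narasimhan filtration follows the pattern of the restriction theorems of Bogomolov and Langer.

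**Proposition 4.1.** *Let $S$ be arbitrary. Let $E$ be globally generated, with no trivial summand, and not ample. Then there is a nonzero effective divisor $D$ with a surjection $E\to\mathcal O_D$, such that*
$$L\cdot D\le c_2(E).$$
*If moreover $\operatorname{char}k=0$, $L$ is ample and $E$ is $L$-semistable, then*
$$\Delta(E)\ge rD^2+L\cdot D+\max\Big\{0,\ L\cdot D-\frac{r(L\cdot D)^2}{L^2}\Big\}.\tag{4}$$

*Proof.* The morphism $\mathbb P(E)\to\mathbb P(H^0(E))$ is not finite. So some hyperplane $W\subset H^0(E)$ fails to generate $E$ along a curve. The cokernel of $W\otimes\mathcal O_S\to E$ is generated by one global section. It is therefore $\mathcal O_Z$ for a closed subscheme $Z$, and $Z\ne S$ because $H^0(E^*)=0$.

Let $D\ne0$ be the divisorial part of $Z$, and put $F=\ker(E\to\mathcal O_D)$. Then $F$ is locally free and is generated by $W$ outside a finite set. From $c(F)=c(E)(1-D)$ we get
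$$c_1(F)=L-D,\qquad c_2(F)=c_2(E)-L\cdot D.$$
If $r\geq 2$, a dimension count shows that $r-1$ general elements of $W$ are linearly dependent in $F$ only along a finite scheme. Its length is $c_2(F)$. If $r=1$, then $c_2(F)=0$. In both cases $c_2(F)\ge0$, which is the first inequality.

Now make the additional assumptions. Let $F_i$ be the Harder–Narasimhan factors of $F$ with respect to $L$, and let $r_i$ be their ranks. Put
$$t_i=\frac{c_1(F_i)\cdot L}{r_iL^2},\qquad x_i=\frac1r-t_i,\qquad\theta=\frac{L\cdot D}{L^2}.$$
Since $F\subset E$ and $E$ is semistable, $t_i\le1/r$. Since $F$ is generically generated, $t_i\ge0$. Also $\sum r_ix_i=\theta$. Hence $0\le x_i\le\min\{1/r,\theta\}$, and
$$\sum r_it_i^2=\frac1r-\frac{2\theta}r+\sum r_ix_i^2\le\frac1r-\frac{2\theta}{r}+\theta\min\Big\{\frac1r,\theta\Big\}.$$

Bogomolov's inequality [HL, Thm. 3.4.1] says that $2\operatorname{ch}_2(F_i)\le c_1(F_i)^2/r_i$. By the Hodge index theorem, the right side is at most $r_it_i^2L^2$. Summing over $i$ gives
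$$\frac{L^2-\Delta(E)}r+D^2=2\operatorname{ch}_2(F)\le\frac{L^2}r-\frac{2L\cdot D}r+(L\cdot D)\min\Big\{\frac1r,\theta\Big\}.$$
This rearranges to (4). ∎

*Proof of Theorem C.* By Lemma 2.2, $d\ge1$. Suppose that $E$ is not ample. The divisor $D$ of Proposition 4.1 is numerically $mH$ with $m\ge1$. So $c_2(E)\ge L\cdot D\ge dH^2$.

Moreover $(L\cdot D)^2/L^2=D^2$. If $\operatorname{char}k=0$ and $E$ is semistable, (4) therefore reads
$$\Delta(E)\ge L\cdot D+\max\{rD^2,L\cdot D\}\ge(d+\max\{r,d\})H^2.\qquad∎$$

## 5. Sharpness

Let $S$ be any surface with $\operatorname{Pic}S=\mathbb ZH$, where $H$ is ample and globally generated. Then $b(\mathcal O_S(dH))=h^0((d-1)H)$. Very general polarized K3 surfaces give examples with $h^0(H)$ arbitrarily large.

**Example 5.1.** Let $d\ge1$ and $2\le r<h^0(H)$. Define $E$ as the cokernel of a general map:
$$0\to\mathcal O_S(-H)\xrightarrow{(s_1,\dots,s_r,t)}\mathcal O_S^{\oplus r}\oplus\mathcal O_S((d-1)H)\to E\to0.$$
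The $r+1\ge3$ components have no common zero, so $E$ is a globally generated bundle of rank $r$. The components lying in $H^0(H)$ are linearly independent, so $H^0(E^*)=0$. Projection to the first factor induces a surjection $E\to\mathcal O_{\{s_1=0\}}$, so $E$ is not ample. We have
$$c_1(E)=dH,\qquad c_2(E)=dH^2,\qquad h^0(E)\ge r+b(L).$$
The last inequality is an equality by Theorem B.

Thus Theorems B(2) and C(1) are sharp for all $d\ge1$ and $r\ge2$. For $d=1$, the bundle is stable by Lemma 3.1, with $h^0(E)=r+1$ and $\Delta(E)=(r+1)H^2$. So Theorem A is sharp in every rank $r\ge2$, and so is Theorem C(2) for $d=1$.

**Example 5.2.** Let $r\ge2$, $a\ge1$ and $d=ra$. Let $E$ be the cokernel of a general map
$$\mathcal O_S(-H)\to\mathcal O_S\oplus\mathcal O_S((a-1)H)\oplus\mathcal O_S(aH)^{\oplus(r-1)}.$$
As before, $E$ is a globally generated bundle of rank $r$ which is not ample. Let $Z$ be the finite common zero scheme of the first two components. There is an exact sequence
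$$0\to\mathcal O_S(aH)^{\oplus(r-1)}\to E\to\mathcal I_Z(aH)\to0.$$
Hence $E$ is semistable of positive slope, and so it has no trivial summand. We have $c_1(E)=dH$ and $2\operatorname{ch}_2(E)=(ra^2-2a)H^2$, which gives $\Delta(E)=2dH^2$. Thus Theorem C(2) is also sharp whenever $r\geq 2$ divides $d$.

## 6. Proof of Theorem D

By Lemma 3.1, Theorem B applies with $b(L)=1$ and $e=0$. So $T$ has finite length and all test quotients have degree at least 0. By Lemma 2.4, $E$ fails to be ample exactly when some test quotient has degree 0.

Put $V=H^0(E)$. By Proposition 2.3(i), every hyperplane $W\subset V$ generically generates $E$. The determinant of $W\otimes\mathcal O_S\to E$ therefore defines a divisor $C_W\in|U|$. It is integral, because the ample class $L$ generates $N^1(S)$. Every member of $|U|$ arises in this way, because every element of $\bigwedge^rV$ is decomposable.

Fix $W$, and put $C=C_W$ and $A=\operatorname{coker}(W\otimes\mathcal O_S\to E)$. By Cramer's rule, $A$ is an $\mathcal O_C$-module. It is torsion-free on $C$, since it has projective dimension 1 on $S$. It has rank 1, since the determinant vanishes simply along $C$.

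Choose $v\in V\setminus W$. Then $A/\mathcal O_Cv=T$, which has finite length. Sending $v$ to 1 identifies $A$ with a fractional ideal such that
$$\mathcal O_C\subset A\subset k(C),\qquad A/\mathcal O_C=T.$$
Let $\nu:\widetilde C\to C$ be the normalization, put $\widetilde{\mathcal O}=\nu_*\mathcal O_{\widetilde C}$, and let $\mathfrak c\subset\mathcal O_C$ be the conductor. The line bundle
$$Q_W=\nu^*A/\text{torsion}=A\cdot\mathcal O_{\widetilde C}\ \supset\ \mathcal O_{\widetilde C}$$
is a test quotient of $E$. It has degree 0 if and only if $A\subset\widetilde{\mathcal O}$.

We claim that $A\subset\widetilde{\mathcal O}$ if and only if $\mathfrak cT=0$. If $A\subset\widetilde{\mathcal O}$, then $\mathfrak cA\subset\mathcal O_C$, so $\mathfrak cT=0$. Conversely, if $\mathfrak cT=0$, then $\mathfrak cA$ is an $\widetilde{\mathcal O}$-module contained in $\mathcal O_C$. Hence $\mathfrak cA\subset\mathfrak c$. As $\mathfrak c$ is an invertible $\widetilde{\mathcal O}$-module, this gives $A\subset\widetilde{\mathcal O}$.

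It remains to show that if some test quotient $f^*E\to Q$ has degree 0, then so does some $Q_W$. Since $h^0(Q)\le1$, some hyperplane $W\subset V$ maps to zero in $H^0(Q)$. Then $f(\Gamma)=C_W$, so $f$ factors through a finite map $g:\Gamma\to\widetilde C_W$. The line bundle $Q$ is a quotient of the rank one sheaf $g^*\nu^*A$. Hence $Q\cong g^*Q_W$, and $\deg Q_W=0$.

The last assertion of the theorem follows because the zero set of $\mathfrak c$ is the singular locus of $C$. ∎

Example 5.1 with $d=1$ gives non-ample bundles as in Theorem D. Ample ones also exist.

**Example 6.1.** Let $S\subset\mathbb P^4_{\mathbb C}$ be a very general intersection of a quadric and a cubic. It is a K3 surface with $\operatorname{Pic}S=\mathbb ZH$. For general points $x,y\in S$, the line $xy$ is not contained in the quadric. Hence the 3-dimensional space $U=H^0(\mathcal I_{x,y}(H))$ generates $\mathcal I_{x,y}(H)$.

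Let $E$ be the rank 2 bundle dual to the kernel of $U\otimes\mathcal O_S\to\mathcal I_{x,y}(H)$. Then $H^0(E^*)=H^1(E^*)=0$, $c_1(E)=H$ and $c_2(E)=4$. So $h^0(E)=\chi(E)=3$. The dual sequence
$$0\to\mathcal O_S(-H)\to U^*\otimes\mathcal O_S\to E\to k(x)\oplus k(y)\to0$$
shows that $T=k(x)\oplus k(y)$, and that $U$ is the space appearing in Theorem D. The bundle $E$ is stable by Lemma 3.1.

The hyperplane sections singular at $x$ form a pencil. Each is integral, so it has finitely many singular points. For general $y$, none of them is therefore singular at $y$. Thus $E$ is ample, although $h^0(E)=3$.

## 7. Proof of Theorem E

In this section $k=\mathbb C$.

*Proof of (1).* A surface of Picard number one has no nonconstant morphism to a curve. So the Albanese image of $S$ is a surface, and $\Omega^1_S$ is generically generated. Then $K_S$ is effective and generates $N^1(S)$, so it is ample. Hence $H^0(T_S)=0$, and $\Omega^1_S$ has no trivial summand. Theorem A applies. ∎

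For (2), we take the zero locus of a section of a bundle of rank $q-2$ whose determinant is primitive. The bundle is the direct image of a line bundle under an isogeny, so it is semihomogeneous in the sense of Mukai [Mu].

We use two published results. Let $X$ be a complex projective manifold of dimension $r+2$. Let $F$ be a rank $r$ bundle on $X$ which is *very ample*, meaning that $\mathcal O_{\mathbb P(F)}(1)$ is very ample. The zero locus $S$ of a very general section of $F$ is a smooth connected surface, and the following hold.

- **Sommese [So, Prop. 1.16].** The group $H^i(X,S;\mathbb Z)$ vanishes for $i\le2$ and is torsion-free for $i=3$. Thus $H^1(X,\mathbb Z)\cong H^1(S,\mathbb Z)$, and $H^2(X,\mathbb Z)\to H^2(S,\mathbb Z)$ is injective with torsion-free cokernel.
- **Spandaw [Sp, Thm. 2].** If $h^{2,0}(S)>h^{2,0}(X)$, then every divisor class on $S$ lies in the image of $H^2(X,\mathbb C)$.

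Suppose that $h^{2,0}(S)>h^{2,0}(X)$. Since the cokernel is torsion-free, each divisor class on $S$ comes from an integral class on $X$. By injectivity, that class has type $(1,1)$. Therefore
$$h^{2,0}(S)>h^{2,0}(X)\ \Longrightarrow\ \operatorname{NS}(X)\xrightarrow{\ \sim\ }\operatorname{NS}(S).\tag{5}$$

*Proof of (2).* Put $r=q-2\ge1$, and choose any integer $n>2r$ prime to $2r$.

**Step 1: a family of bundles.** Let $B_0=J_1\times\dots\times J_q$ be a product of elliptic curves. Let $M_0$ be an exterior product of line bundles of degrees $n,4,\dots,4$. Choose bases $e_i,f_i$ of $H_1(J_i,\mathbb Z)$ such that the alternating form $\omega=c_1(M_0)$ on $\Lambda=H_1(B_0,\mathbb Z)$ satisfies
$$\omega(e_1,f_1)=n,\qquad\omega(e_i,f_i)=4\quad(i\ge2).$$

Over the Siegel upper half space there is a holomorphic family of abelian varieties $B_\tau$ with lattice $\Lambda$ and polarization $\omega$. It carries a line bundle whose restrictions $M_\tau$ have class $\omega$ [BL, §8.7]. Some fibre $B_{\tau_0}$ is $B_0$. Twisting the factors of $M_0$ by line bundles of degree 0, we may assume $M_{\tau_0}=M_0$. Put
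$$\Lambda'=\Lambda+\mathbb Z\,\frac{e_1}{r},\qquad\pi:B_\tau\to A_\tau=B_\tau/(\Lambda'/\Lambda),\qquad F_\tau=\pi_*M_\tau.$$
The isogeny $\pi$ has degree $r$, so $F_\tau$ is a vector bundle of rank $r$.

**Step 2: $F_\tau$ is very ample for $\tau$ near $\tau_0$.** It suffices to show that $H^0(F_\tau)\to H^0(F_\tau|_\eta)$ is surjective for every subscheme $\eta\subset A_\tau$ of length 2. Indeed, every length 2 subscheme of $\mathbb P(F_\tau)$ lies in some $\mathbb P(F_\tau|_\eta)\cong\eta\times\mathbb P^{r-1}$, on which $\mathcal O(1)$ is very ample. The map in question is the restriction map
$$H^0(M_\tau)\to H^0(M_\tau|_{\pi^{-1}\eta}).\tag{6}$$

At $\tau_0$, the map $\pi$ is the product of a degree $r$ isogeny on $J_1$ with the identity on the other factors. Hence $\pi^{-1}\eta$ is contained in a product $Z_1\times\dots\times Z_q$, where $Z_i\subset J_i$ is a subscheme of length at most $2r$ for $i=1$ and at most 2 for $i\ge2$. On an elliptic curve, the sections of a line bundle of degree $m$ surject onto those of its restriction to any subscheme of length less than $m$. By the Künneth formula, (6) is surjective at $\tau_0$.

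The spaces $H^0(M_\tau)$ form a vector bundle over the base, and the relative Hilbert scheme of length 2 subschemes is proper over the base. So (6) is surjective for all $\eta$ when $\tau$ is near $\tau_0$.

A very general $B_\tau$ has Picard number one, and such $\tau$ are dense. Fix one for which $F_\tau$ is very ample, and drop the index $\tau$.

**Step 3: $\operatorname{NS}(A)=\mathbb Z\,c_1(F)$.** The bundle $\pi^*F$ is the direct sum of the $r$ translates of $M$ by the points of $\ker\pi$. Let $\ell\in H^2(A,\mathbb Q)$ be the class with $\pi^*\ell=\omega$. Then
$$c(F)=(1+\ell)^r,\qquad\ell^q=\frac{q!\,n\,4^{q-1}}r.$$
In particular, $c_1(F)$ is the form $r\omega$ on $\Lambda'=H_1(A,\mathbb Z)$. It takes the coprime values
$$r\omega(e_1/r,f_1)=n,\qquad r\omega(e_2,f_2)=4r.$$
So $c_1(F)$ is primitive. Since $A$ is isogenous to $B$, it has Picard number one. Hence $c_1(F)$ generates $\operatorname{NS}(A)$.

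**Step 4: the surface.** Let $S\subset A$ be the zero locus of a very general section of $F$. Sommese's theorem gives $q(S)=q$, and adjunction gives $K_S=\det F|_S$. We have $[S]=\ell^r$ and $c(T_S)=(1+\ell)^{-r}|_S$. Hence
$$K_S^2=r^2\ell^q=r\,q!\,n\,4^{q-1},\qquad c_2(S)=\binom{r+1}2\ell^q.$$
By Noether's formula,
$$\chi(\mathcal O_S)=\frac{(3r+1)\,q!}{24}\,n\,4^{q-1}\ge n\,4^{q-1}.$$
It follows that
$$h^{2,0}(S)=\chi(\mathcal O_S)+q-1>\binom q2=h^{2,0}(A).$$
By (5) and Step 3, $\operatorname{NS}(S)=\mathbb ZK_S$. The number $K_S^2$ tends to infinity with $n$.

The bundle $\Omega^1_S$ is a quotient of the trivial bundle $\Omega^1_A|_S$, so it is globally generated. For $q\ge4$ it is ample by (1). For $q=3$ it is not ample, because the morphism from the threefold $\mathbb P(\Omega^1_S)$ to $\mathbb P(H^0(\Omega^1_S))=\mathbb P^2$ cannot be finite. ∎
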